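\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\HC}{\phi_{\mathrm{HC}}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
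\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Orbital integrals and the compact form]{Semisimple orbital integrals
and the compact form of a reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F72, 22E30}
\keywords{Orbital integrals, center of the enveloping algebra, duality of
symmetric spaces}

\begin{abstract}
We give a short proof of the formula of Bismut and Shen for the semisimple
orbital integrals of kernels built from the Casimir and from an arbitrary
element of the center of the enveloping algebra. The formula is obtained by
analytic continuation from a change of variables in a compact group. We use
neither Harish-Chandra's limit formula nor Bismut's formula for the Casimir,
which is recovered as a special case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

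In \cite[Chapter 6]{B11}, Bismut evaluated the semisimple orbital integrals of
functions of the Casimir by means of the hypoelliptic Laplacian. Bismut and
Shen \cite{BS22} extended this formula to kernels that also contain an
arbitrary element of the center of the enveloping algebra. Our aim is to give
a short direct proof of their theorem, in which Bismut's formula is not
assumed.

We begin with the statement. Consider a connected real reductive group
$G$,\footnote{This is meant in the sense of \cite[Section VII.2]{Kn02}, so that
linear reductive groups and their finite covers are allowed.} with Cartan
involution $\theta$, maximal compact subgroup $K$, and Cartan decomposition
$\fg=\fp\oplus\fk$. Fix a symmetric bilinear form $B$ on $\fg$, invariant under
$G$ and $\theta$, positive definite on $\fp$ and negative definite on $\fk$. A
finite-dimensional unitary representation $\rho^{E}$ of $K$ defines a vector
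bundle $F=G\times_{K}E$ on $X=G/K$. The center $Z(\fg)$ of the enveloping
algebra acts on $C^{\infty}(X,F)$, and we write $C^{\fg,X}$ for the action of
the Casimir $C^{\fg}$.

Take $A\in\R$, and an even real Schwartz function $\mu$ on $\R$ whose Fourier
transform satisfies, for some $C>0$ and some constants $c_{l}$,
\begin{equation}\label{eq:mu}
|\widehat{\mu}^{(l)}(y)|\le c_{l}e^{-Cy^{2}},\qquad l\in\N .
\end{equation}
Up to conjugation, a semisimple element of $G$ has the form
\begin{equation}\label{eq:gamma}
\gamma=e^{a}k^{-1},\qquad a\in\fp,\quad k\in K,\quad \Ad(k)a=a .
\end{equation}
The Lie algebra of its centralizer splits as
$\fz(\gamma)=\fp(\gamma)\oplus\fk(\gamma)$, and $B$ is a scalar product on
$\fz_{i}(\gamma)=\fp(\gamma)\oplus i\fk(\gamma)$. Through the Duflo
isomorphism, $L\in Z(\fg)$ determines a differential operator
$L^{\fz(\gamma)}$ with constant coefficients on $\fz_{i}(\gamma)$. Let
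$\cJ_{\gamma}$ be Bismut's function of $Y\in i\fk(\gamma)$, recalled in
Definition \ref{def:J}, and let $\delta_{a}$ be the Dirac mass at $a$ on
$\fp(\gamma)$. The result to be proved is \cite[Theorem 1.1]{BS22}.

\begin{theorem}\label{thm:main}
For every $L\in Z(\fg)$ and every $\gamma$ as in \eqref{eq:gamma},
\begin{multline}\label{eq:main}
\Tr^{[\gamma]}\left[L\mu\left(\sqrt{C^{\fg,X}+A}\right)\right]\\
=L^{\fz(\gamma)}\mu\left(\sqrt{(C^{\fg})^{\fz(\gamma)}+A}\right)
\left[\cJ_{\gamma}(Y)\Tr^{E}\left[\rho^{E}\left(k^{-1}e^{-Y}\right)\right]
\delta_{a}\right](0).
\end{multline}
\end{theorem}

The proof in \cite{BS22} starts from the case $L=1$, which is the main result
of the monograph \cite{B11}. It treats regular $\gamma$ by expressing
$\cJ_{\gamma}$ in terms of real, imaginary and complex roots. It then reaches
singular $\gamma$ through the limiting behavior of $\cJ_{\gamma}$, Rossmann's
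formula, and Harish-Chandra's limit formula. None of these is used below, and
regular elements of $G$ play no special role. From \cite{B11} we only take
definitions, and the facts on nonpositively curved spaces that are needed to
make them.

Our argument has three steps. First, to an invariant function $\varphi$ on the
Euclidean space $\fg_{i}=\fp\oplus i\fk$ we attach a kernel $q_{\varphi}$ on
$X$, given by an integral over $i\fk$. This transform carries the Euclidean
kernel associated with $L,\mu$ to the kernel of $L\mu(\sqrt{C^{\fg,X}+A})$.

Next, if $\gamma$ is elliptic, the two sides of \eqref{eq:main} become
integrals of $\varphi$ over one and the same vector space. When $\varphi$ is a
polynomial truncated to the ball of radius $t$, both are analytic in $t$. For
small imaginary $t$, they turn into integrals in the compact form $U$ of $G$,
where they can be compared directly. The function $\cJ_{\gamma}$ appears there
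as a quotient of Jacobians for the conjugation actions of $K$ and $U$.

Last, parabolic descent to the centralizer of $a$ gives the general case.

Several of these ideas have a history. The transform $\varphi\mapsto
q_{\varphi}$ is a vector bundle version of Flensted-Jensen's reduction to the
complex case \cite{FJ78}, and the proof of Proposition \ref{prop:inter} follows
the principle of his duality \cite{FJ80}. Equation \eqref{eq:wrap} is a form of
the wrapping formula of Dooley and Wildberger \cite{DW93}. Descent to a
centralizer (Proposition \ref{prop:desc}) and parabolic descent (Subsection
\ref{subsec:para}) are due to Harish-Chandra \cite{HC65,HC66}. We prove all of
these in the form we need. Avramidi \cite{A09} obtained a formal expression for
the heat kernel on the diagonal as an integral over a Lie algebra, and the
comparison of dual symmetric spaces is familiar from Hirzebruch
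proportionality \cite{Hi58}. What we add is the exact continuation argument of
Section \ref{sec:ell}, and the resulting proof of Theorem \ref{thm:main}.

Here is the plan of the paper. In Section \ref{sec:set}, we fix notation and
state the classical results that we use. In Section \ref{sec:cpt}, we compute
an integral over a conjugacy class of $U$. In Section \ref{sec:ker}, we obtain
the formula for the kernel. In Section \ref{sec:ell}, we evaluate the elliptic
orbital integrals. In Section \ref{sec:fin}, we prove Theorem \ref{thm:main}.

\section{Orbital integrals and the center of the enveloping algebra}
\label{sec:set}

This section describes the two sides of \eqref{eq:main}. Subsections
\ref{subsec:red} and \ref{subsec:orb} concern the groups and their orbital
integrals. In Subsections \ref{subsec:J} and \ref{subsec:duflo}, we define
$\cJ_{\gamma}$ and $L^{\fz(\gamma)}$. In Subsection \ref{subsec:eucl}, we write
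the right-hand side of \eqref{eq:main} as an integral.

\subsection{Reductive groups and their compact form}\label{subsec:red}
Put $\fu=i\fp\oplus\fk$, so that $\fg_{i}=i\fu$. If $\fv\subset\fg$ is a
$\theta$-stable subspace, put $\fv_{i}=\fv_{\C}\cap\fg_{i}$. Norms and Lebesgue
measures on subspaces of $\fg_{i}$ and of $\fu$ are those defined by $B$ and by
$-B$.

The quotient of $G$ by its derived group is the product of a vector space and
a torus, so it embeds as a real form in some $(\C^{*})^{l}$. Combining this map
with $\Ad$, we see that $G$ has the following property.
\begin{enumerate}
\item[(C)] There are a compact connected group $U$ with Lie algebra $\fu$, and
a morphism from $G$ to the complexification $G_{\C}$ of $U$, which induces the
inclusion $\fg\subset\fg_{\C}$ and maps $K$ into $U$.
\end{enumerate}
This morphism need not be injective. We use the same letter for an element of
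$G$ and for its image.

\emph{In Sections \ref{sec:set}--\ref{sec:ell}, $G=\exp(\fp)K$ is a reductive
group with property \textup{(C)}, and it may be disconnected.} The reason is
that the centralizer $Z(a)\subset G$ of $a\in\fp$ may be disconnected. It is
still reductive, and it has property (C), because the centralizer of a torus in
$U$ is connected.

We write $\rho=\rho^{E}$ and $\chi=\Tr^{E}\rho$. Both extend holomorphically to
the complexification $K_{\C}=K\exp(i\fk)$ of $K$, which maps to $G_{\C}$. A
function on $\fg_{i}$ or on $\fu$ is called invariant if it is
$\Ad(U)$-invariant.

\subsection{Invariant kernels and their orbital integrals}\label{subsec:orb}
Sections of $F$ are functions $s:G\to E$ with $s(gl)=\rho(l)^{-1}s(g)$ for
$l\in K$. We view $U(\fg_{\C})$ as the algebra of left-invariant differential
operators. By (C), the elements of $Z(\fg_{\C})$ are bi-invariant, and so they
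act on sections. The Haar measure on $G$ is $dg=dx\,dl$, where $dx$ is the
Riemannian volume of $X$ and $dl$ has total mass $1$ on $K$. The same
normalization is used on $Z(a)$ and on the centralizer $Z(\gamma)$.

The kernel of a $G$-invariant smoothing operator $Q$ is the function
$q:G\to\End(E)$ such that, for $l,l'\in K$,
\begin{equation}\label{eq:kernel}
Qs(g)=\int_{G}q(g^{\prime-1}g)s(g')\,dg',\qquad
q(l'gl)=\rho(l)^{-1}q(g)\rho(l')^{-1}.
\end{equation}
The kernel of $LQ$ is $Lq$.

Let $\gamma$ be as in \eqref{eq:gamma}. Let
$\fz^{\perp}(\gamma)=\fp^{\perp}(\gamma)\oplus\fk^{\perp}(\gamma)$ be the
orthogonal of $\fz(\gamma)$, and denote the projection on it by a superscript
$\perp$. We recall the definition of the orbital integral from \cite[Chapter 3
and Section 4.2]{B11}. One has $Z(\gamma)=Z(a)\cap Z(k)$, and
$(f,l)\mapsto Z(\gamma)e^{f}l$ identifies
$\fp^{\perp}(\gamma)\times_{K\cap Z(\gamma)}K$ with $Z(\gamma)\backslash G$.
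The quotient measure is $d\dot g=r(f)\,df\,dl$, with $r(0)=1$,
and\footnote{The kernel used in \cite{B11,BS22} is $g\mapsto q(g^{-1})$, which
accounts for $\gamma^{-1}$. The last integral in \eqref{eq:orb} is
\cite[Definition 4.2.2]{B11}.}
\begin{equation}\label{eq:orb}
\Tr^{[\gamma]}[Q]=\int_{Z(\gamma)\backslash G}\Tr\,q(g^{-1}\gamma^{-1}g)\,d\dot g
=\int_{\fp^{\perp}(\gamma)}\Tr\,q(e^{-f}\gamma^{-1}e^{f})\,r(f)\,df .
\end{equation}
An invariant density on $Z(\gamma)\backslash G$ is given by the determinant of
the form $(dg\,g^{-1})^{\perp}$. Therefore
\begin{equation}\label{eq:r}
r(f)=\det\left[(f',w')\in\fp^{\perp}(\gamma)\oplus\fk^{\perp}(\gamma)\mapsto
\left(\frac{e^{\ad f}-1}{\ad f}f'+e^{\ad f}w'\right)^{\perp}\right].
\end{equation}
In particular, $r$ is an entire function with at most exponential growth. If
$x_{0}\in X$ is the base point, then by convexity
$d(e^{f}x_{0},\gamma e^{f}x_{0})\ge c_{\gamma}|f|$ for $|f|\ge1$, with
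$c_{\gamma}>0$ \cite[Theorem 3.4.1]{B11}. Hence, for any $\epsilon>0$,
\begin{equation}\label{eq:orbbound}
\left|\Tr^{[\gamma]}[Q]\right|\le
C_{\epsilon}\sup_{v\in\fp}e^{\epsilon|v|^{2}}|q(e^{v})| .
\end{equation}

\subsection{The function $\cJ_{\gamma}$}\label{subsec:J}
If $\xi\in\fg_{\C}$ and if $\ad\,\xi$ preserves $\fv_{\C}$, set
\begin{equation}\label{eq:j}
j_{\fv}(\xi)=\det\left(\frac{\sinh(\ad\,\xi/2)}{\ad\,\xi/2}\right)
\Big|_{\fv_{\C}},\qquad j=j_{\fg}.
\end{equation}
If $\xi\in\fg_{i}$, then $j_{\fv}(\xi)\ge1$. On the Lie algebra $\fv$ of a
compact group, $j_{\fv}$ is the Jacobian of the exponential map.

Let $\fz(a)$ be the Lie algebra of $Z(a)$, let $\fz^{\perp}(a)$ be its
orthogonal in $\fg$, and let
$\fz_{a}^{\perp}(\gamma)=\fp_{a}^{\perp}(\gamma)\oplus\fk_{a}^{\perp}(\gamma)$
be the orthogonal of $\fz(\gamma)$ in $\fz(a)$.

\begin{definition}\label{def:J}
For $Y\in i\fk(\gamma)$, set
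\begin{multline}\label{eq:J}
\cJ_{\gamma}(Y)=\left|\det(1-\Ad(\gamma))|_{\fz^{\perp}(a)}\right|^{-1/2}\\
\times\left[\frac{j_{\fk(\gamma)}(Y)}{j_{\fp(\gamma)}(Y)}\,
\frac{1}{\det(1-\Ad(k^{-1}))|_{\fz_{a}^{\perp}(\gamma)}}\,
\frac{\det(1-\Ad(k^{-1}e^{-Y}))|_{\fk_{a}^{\perp}(\gamma)}}
{\det(1-\Ad(k^{-1}e^{-Y}))|_{\fp_{a}^{\perp}(\gamma)}}\right]^{1/2},
\end{multline}
where the square root is continuous in $Y$ and positive at $Y=0$.
\end{definition}

The eigenvalues of $\Ad(k^{-1}e^{-Y})$ on $\fz_{a}^{\perp}(\gamma)_{\C}$ lie on
finitely many fixed rays $\R_{+}\zeta$, with $|\zeta|=1$ and $\zeta\neq1$, so
they stay away from $1$. Thus $\cJ_{\gamma}$ is real analytic on
$i\fk(\gamma)$, with at most exponential growth.

\subsection{The isomorphisms of Duflo and Harish-Chandra}\label{subsec:duflo}
Elements of the symmetric algebra of a complex vector space act as
differential operators with constant coefficients on any real form of this
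space. Let $I(\fg_{\C})$ be the algebra of invariants in $S(\fg_{\C})$. The
Duflo map $\tau_{\mathrm D}:I(\fg_{\C})\to Z(\fg_{\C})$ is bijective. We put
$L^{\fg}=\tau_{\mathrm D}^{-1}L$. By the definition of $\tau_{\mathrm D}$, for
any smooth function $\Phi$ on $G$ or on $U$,
\begin{equation}\label{eq:duflo}
L\Phi(g)=L^{\fg}\left[j^{1/2}(\xi)\Phi(ge^{\xi})\right]_{\xi=0}.
\end{equation}
If $B$ is nondegenerate on a subspace $\fv$ of $\fg$ or of $\fu$, we denote by
$L^{\fv}\in S(\fv_{\C})$ the image of $L^{\fg}$ under orthogonal projection.

We will use three classical facts. The first \cite[Lemme V.1]{Du70} is that if
$\fh$ is a Cartan subalgebra and $\HC$ is the Harish-Chandra isomorphism, then
\begin{equation}\label{eq:DHC}
L^{\fh}=\HC L .
\end{equation}
For example, $(C^{\fg})^{\fg}=-\Delta^{\fg}+B^{*}(\rho^{\fg},\rho^{\fg})$, where
$\Delta^{\fg}$ is the Laplacian of $\fg_{i}$ and $\rho^{\fg}$ is half the sum
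of the positive roots.

The other two are Harish-Chandra's formulas for radial parts, which we only
need in the compact case. Let $T\subset U$ be a maximal torus with Lie algebra
$\ft$, and let $D_{T}=\prod_{\alpha>0}(e^{\alpha/2}-e^{-\alpha/2})$ be a local
branch of the Weyl denominator. For a smooth class function $\Phi$ on $U$, by
\cite[Lemma 13]{HC65} or \cite[Theorem 10.33]{Kn86},
\begin{equation}\label{eq:radG}
D_{T}\,(L\Phi)|_{T}=(\HC L)\left(D_{T}\,\Phi|_{T}\right).
\end{equation}
Let $\fv$ be a compact Lie algebra with Cartan subalgebra $\ft$, and let
$\pi_{\fv}$ be the product of its positive roots. If $D\in I(\fv_{\C})$ has
projection $D^{\ft}\in S(\ft_{\C})$, and if $\psi$ is a smooth
$\ad(\fv)$-invariant function on a ball of $\fv$ centered at $0$, then by
\cite{HC57},
\begin{equation}\label{eq:radg}
\pi_{\fv}\,(D\psi)|_{\ft}=D^{\ft}\left(\pi_{\fv}\,\psi|_{\ft}\right).
\end{equation}

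\subsection{The Euclidean kernels}\label{subsec:eucl}
If $D$ is self-adjoint and bounded below, then
\begin{equation}\label{eq:wave}
\mu(\sqrt{D})=\int_{\R}\widehat{\mu}(y)\cos(2\pi y\sqrt{D})\,dy .
\end{equation}
This applies to $C^{\fg,X}+A$, which is a Bochner Laplacian plus a parallel
self-adjoint endomorphism, and to $(C^{\fg})^{\fg}+A=-\Delta^{\fg}+c$ on
$\fg_{i}$, where $c$ is a real constant. Both are essentially self-adjoint.
For both, the wave equation has a unique smooth solution for any smooth Cauchy
data, and its propagation speed is $1$ \cite{Ch73}, \cite[Section 4.4]{T81}.
So if $\widehat{\mu}$ has compact support, the kernel of $\mu(\sqrt{D})$ has
compact support, and \eqref{eq:wave} holds on all smooth sections.

Let $\varphi_{\mu}$ be the convolution kernel of $\mu(\sqrt{-\Delta^{\fg}+c})$,
and put $\varphi_{L,\mu}=L^{\fg}\varphi_{\mu}$. These are smooth invariant
functions on $\fg_{i}$. For a function $\varphi$ on $\fg_{i}$, and for a
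$\theta$-stable subspace $\fv\subset\fg$, set
\begin{equation}\label{eq:push}
\|\varphi\|_{\epsilon}=\sup_{\xi\in\fg_{i}}e^{\epsilon|\xi|^{2}}|\varphi(\xi)|,
\qquad
\varphi^{\fv}(\xi)=\int_{\fv_{i}^{\perp}}\varphi(\xi+\eta)\,d\eta,
\quad\xi\in\fv_{i}.
\end{equation}
Taking Fourier transforms shows that $\varphi_{L,\mu}^{\fv}$ is the convolution
kernel on $\fv_{i}$ of $L^{\fv}\mu(\sqrt{(C^{\fg})^{\fv}+A})$. Hence the
right-hand side of \eqref{eq:main} is $I_{\gamma}(\varphi_{L,\mu})$, where
\begin{equation}\label{eq:I}
I_{\gamma}(\varphi)=\int_{i\fk(\gamma)}\varphi^{\fz(\gamma)}(Y-a)\,
\cJ_{\gamma}(-Y)\,\chi(k^{-1}e^{Y})\,dY .
\end{equation}
Note that $|I_{\gamma}(\varphi)|\le C_{\epsilon}\|\varphi\|_{\epsilon}$ for any
$\epsilon>0$.

Fix an even real function $\beta\in C_{c}^{\infty}(\R)$ equal to $1$ on
$[-1,1]$, and define $\mu_{n}$ by
$\widehat{\mu}_{n}(y)=\beta(y/n)\widehat{\mu}(y)$.

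\begin{proposition}\label{prop:approx}
There is $\epsilon>0$ such that
$\|\varphi_{L,\mu}-\varphi_{L,\mu_{n}}\|_{\epsilon}\to0$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Apply Fourier inversion on $\fg_{i}$, and integrate by parts in
\eqref{eq:wave}. For $N$ large enough and $C'$ independent of $\mu$ and $\xi$,
we get
\[
|\varphi_{L,\mu}(\xi)|\le C'\sum_{l\le N}\int
|\widehat{\mu}^{(l)}(y)|\,e^{2\pi|c|^{1/2}|y|}\,dy .
\]
By finite propagation speed, $\varphi_{L,\mu}(\xi)$ is unchanged when
$\widehat{\mu}$ is multiplied by a smooth even function that vanishes for
$2\pi|y|\le|\xi|-2$ and equals $1$ for $2\pi|y|\ge|\xi|-1$. So after increasing
$C'$, we may restrict the integral to $2\pi|y|\ge|\xi|-2$. Now replace $\mu$ by
$\mu-\mu_{n}$. Its Fourier transform vanishes on $[-n,n]$ and satisfies
\eqref{eq:mu} uniformly in $n$, which gives the result.
\end{proof}

\section{Conjugacy classes in the compact form}\label{sec:cpt}

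In this section, we work in the compact group $U$, with the Riemannian measures
defined by $-B$. In Subsection \ref{subsec:tube}, we describe the action of
$Z(\fg_{\C})$ near a conjugacy class. In Subsection \ref{subsec:class}, we
deduce the value of an integral over this class.

\subsection{A neighborhood of a conjugacy class}\label{subsec:tube}
Let $\gamma\in U$. Let $U_{\gamma}$ be its centralizer, with Lie algebra
$\fu(\gamma)$, and let $\fu^{\perp}(\gamma)$ be the orthogonal of $\fu(\gamma)$
in $\fu$. If $\cB\subset\fu(\gamma)$ is a small open ball centered at $0$, the
map $(Y,g)\mapsto g^{-1}\gamma e^{Y}g$ identifies $\cB\times_{U_{\gamma}}U$ with
a tubular neighborhood of the class of $\gamma$. In the left trivialization of
$TU$, its differential at $(Y,1)$ is $(1-e^{-\ad Y})/\ad Y$ on $\fu(\gamma)$,
and $1-\Ad(\gamma e^{Y})^{-1}$ on $\fu^{\perp}(\gamma)$. So on this
neighborhood, the volume of $U$ is
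\begin{equation}\label{eq:nu}
\nu^{2}(Y)\,dY\,d\dot g,\qquad
\nu(Y)=\left[j_{\fu(\gamma)}(Y)
\det\left(1-\Ad(\gamma e^{Y})\right)|_{\fu^{\perp}(\gamma)}\right]^{1/2}>0,
\end{equation}
where $d\dot g$ is the volume of $U_{\gamma}\backslash U$. For a class function
$\Phi$ on $U$, set
\[
\Phi_{\gamma}(Y)=\nu(Y)\Phi(\gamma e^{Y}),\qquad Y\in\cB .
\]
Every continuous $U_{\gamma}$-invariant function with compact support in $\cB$
is of this form.

\begin{proposition}\label{prop:desc}
If $\Phi$ is a smooth class function and $L\in Z(\fg_{\C})$, then
\begin{equation}\label{eq:desc}
(L\Phi)_{\gamma}=L^{\fu(\gamma)}\Phi_{\gamma}.
\end{equation}
\end{proposition}

\begin{proof}
Let $T$ be a maximal torus containing $\gamma$. Then $\ft$ is a Cartan
subalgebra of $\fu(\gamma)$. Both sides of \eqref{eq:desc} are
$U_{\gamma}$-invariant, so it is enough to compare them on $\cB\cap\ft$. Put
$\pi=\pi_{\fu(\gamma)}$. Separating the roots of $\fu(\gamma)$ from the other
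roots gives $D_{T}^{2}(\gamma e^{Y})=\pm\pi^{2}(Y)\nu^{2}(Y)$. By analyticity,
$D_{T}(\gamma e^{Y})$ is a nonzero constant multiple of $\pi(Y)\nu(Y)$. By
\eqref{eq:DHC}--\eqref{eq:radg}, on $\cB\cap\ft$ we have
\[
\pi\,(L\Phi)_{\gamma}=L^{\ft}\left(\pi\,\Phi_{\gamma}|_{\ft}\right)
=\pi\,L^{\fu(\gamma)}\Phi_{\gamma}.
\]
Since $\pi\ne0$ on a dense set, \eqref{eq:desc} follows.
\end{proof}

\subsection{An integral over a conjugacy class}\label{subsec:class}
If $\varphi$ is an invariant function on $\fu$ supported near $0$, let
$h_{\varphi}$ be the class function on $U$ supported near $1$ such that, for
small $\xi$,
\begin{equation}\label{eq:h}
h_{\varphi}(e^{\xi})=j^{-1/2}(\xi)\varphi(\xi).
\end{equation}

\begin{theorem}\label{thm:class}
Let $\varphi$ be a continuous invariant function on $\fu$, supported in a small
enough ball centered at $0$. Then for $Y\in\cB$,
\begin{equation}\label{eq:class}
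\int_{U_{\gamma}\backslash U}
h_{\varphi}\left(g^{-1}\gamma^{-1}g\,\gamma e^{Y}\right)d\dot g
=\frac{1}{\nu(0)\nu(Y)}\int_{\fu^{\perp}(\gamma)}\varphi(Y+\eta)\,d\eta .
\end{equation}
\end{theorem}

\begin{proof}
Write $\xi\in\fu$ as $\xi=Y+\eta$, with $Y\in\fu(\gamma)$ and
$\eta\in\fu^{\perp}(\gamma)$. Let $\Phi$ be a character of $U$. The functions
\[
\psi_{1}(\xi)=j^{1/2}(\xi)\Phi(\gamma e^{\xi}),\qquad
\psi_{2}(\xi)=\Phi_{\gamma}(Y)/\nu(0)
\]
are analytic on a ball that does not depend on $\Phi$. By \eqref{eq:duflo} and
\eqref{eq:desc}, for any $L\in Z(\fg_{\C})$,
\[
L^{\fg}\psi_{1}(0)=L\Phi(\gamma)
=L^{\fu(\gamma)}\Phi_{\gamma}(0)/\nu(0)=L^{\fg}\psi_{2}(0).
\]
The $L^{\fg}$ are all the invariant operators with constant coefficients. So
the averages of $\psi_{1}$ and $\psi_{2}$ under $\Ad(U)$ have the same Taylor
series at $0$, and hence they coincide on the ball. Integrating against
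$\varphi$, we get
\begin{equation}\label{eq:wrap}
\int_{U}h_{\varphi}(z)\Phi(\gamma z)\,dz
=\frac{1}{\nu(0)}\int_{\fu}\varphi(Y+\eta)\Phi_{\gamma}(Y)\,dY\,d\eta .
\end{equation}
By the Peter--Weyl theorem, \eqref{eq:wrap} holds for every continuous class
function $\Phi$.

The class function
$u(z)=\int_{U_{\gamma}\backslash U}h_{\varphi}(g^{-1}\gamma^{-1}gz)\,d\dot g$
is supported in the tubular neighborhood of Subsection \ref{subsec:tube}. By
Fubini's theorem and \eqref{eq:nu},
\[
\int_{U}h_{\varphi}(z)\Phi(\gamma z)\,dz
=\frac{1}{\Vol(U_{\gamma}\backslash U)}\int_{U}u(z)\Phi(z)\,dz
=\int_{\cB}u_{\gamma}(Y)\Phi_{\gamma}(Y)\,dY .
\]
Comparing with \eqref{eq:wrap}, we find that the $U_{\gamma}$-invariant
function $u_{\gamma}(Y)-\nu(0)^{-1}\int\varphi(Y+\eta)\,d\eta$ is orthogonal to
every $\Phi_{\gamma}$. It therefore vanishes, and this is \eqref{eq:class}.
\end{proof}

\section{A formula for the kernels}\label{sec:ker}

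Here we express the kernel of $L\mu(\sqrt{C^{\fg,X}+A})$ in terms of
$\varphi_{L,\mu}$. In Subsection \ref{subsec:P}, we define the transform
$\varphi\mapsto q_{\varphi}$. In Subsection \ref{subsec:inter}, we show that it
intertwines $L^{\fg}$ and $L$, and we identify the kernel.

\subsection{The symmetric space of $G_{\C}$}\label{subsec:P}
Let $g\mapsto g^{*}$ be the antiholomorphic antiautomorphism of $G_{\C}$, or of
$K_{\C}$, which is the inversion on $U$, or on $K$. The group $G_{\C}$ acts on
$P=\exp(\fg_{i})\subset G_{\C}$ by $p\mapsto gpg^{*}$, and $P\simeq G_{\C}/U$.
We give $P$ the invariant metric which is $B$ on $T_{1}P=\fg_{i}$. Its
Riemannian exponential map at $1$ is $\xi\mapsto e^{\xi}$, with Jacobian
$j(\xi)$.

Both $X$ and $P$ are simply connected, complete, and nonpositively curved. On
such a manifold, the exponential map does not decrease distances, and the
distance between two points moving along geodesics is a convex function of time
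\cite[\S1]{BGS85}.

For $v\in\fp$ and $Y\in i\fk$, define $\Xi(v,Y)\in\fg_{i}$ by
$e^{\Xi(v,Y)}=e^{Y/2}e^{v}e^{Y/2}$. The map $\Xi$ is real analytic, and its
differential at $0$ is $(v,Y)\mapsto v+Y$. Also
\begin{equation}\label{eq:ineq}
|\Xi(v,Y)|^{2}=d_{P}^{2}(e^{-Y},e^{v})\ge|v+Y|^{2}=|v|^{2}+|Y|^{2}.
\end{equation}

\begin{definition}\label{def:q}
Let $\varphi$ be a continuous invariant function on $\fg_{i}$ with
$\|\varphi\|_{\epsilon}<\infty$ for some $\epsilon>0$. Define $h_{\varphi}$ on
$P$ by \eqref{eq:h}, now with $\xi\in\fg_{i}$. For $v\in\fp$ and $l\in K$, set
\begin{equation}\label{eq:q}
q_{\varphi}(e^{v}l)=\rho(l)^{-1}\int_{i\fk}
h_{\varphi}\left(e^{Y/2}e^{v}e^{Y/2}\right)\rho(e^{Y})\,j_{\fk}(Y)\,dY .
\end{equation}
\end{definition}

Since $h_{\varphi}$ is invariant under conjugation by $K$, $q_{\varphi}$ has the
equivariance in \eqref{eq:kernel}. Let $Q_{\varphi}$ be the associated
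operator. By \eqref{eq:ineq},
\begin{equation}\label{eq:qbound}
|q_{\varphi}(e^{v})|\le C_{\epsilon}\|\varphi\|_{\epsilon}\,e^{-\epsilon|v|^{2}},
\end{equation}
and if $\varphi$ is supported in $|\xi|\le t$, then $q_{\varphi}(e^{v})$ is
supported in $|v|\le t$.

\subsection{The action of $Z(\fg)$}\label{subsec:inter}

\begin{proposition}\label{prop:inter}
If $\varphi\in C_{c}^{\infty}(\fg_{i})$ is invariant and $L\in Z(\fg_{\C})$, then
\begin{equation}\label{eq:inter}
Lq_{\varphi}=q_{L^{\fg}\varphi}.
\end{equation}
\end{proposition}

\begin{proof}
Like $U$ and the image of $G$, the manifold $P$ is a totally real analytic
submanifold of $G_{\C}$ of maximal dimension. The Taylor series of a smooth
function at a point of such a submanifold is the restriction of a unique formal
holomorphic series on $G_{\C}$. In this way, holomorphic differential operators
on $G_{\C}$ act on $C^{\infty}(P)$. Being bi-invariant, $L$ commutes with the
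maps $p\mapsto gpg^{*}$. We claim that on $P$,
\begin{equation}\label{eq:Lh}
Lh_{\varphi}=h_{L^{\fg}\varphi}.
\end{equation}
If $\varphi$ is replaced by an invariant polynomial, both sides are analytic on
$P$, and they extend holomorphically near $1\in G_{\C}$. By Proposition
\ref{prop:desc} with $\gamma=1$, these extensions agree on $U$ near $1$, so
\eqref{eq:Lh} holds for polynomials. By the Weierstrass theorem and by
averaging, $\varphi$ is a $C^{\infty}$ limit of invariant polynomials on compact
sets. This gives \eqref{eq:Lh}.

Write $\kappa\in K_{\C}$ as $\kappa=le^{Y/2}$, with $l\in K$ and $Y\in i\fk$, so
that $\kappa^{*}\kappa=e^{Y}$. Since $j_{\fk}(Y)dY$ is the invariant volume on
$\exp(i\fk)\simeq K\backslash K_{\C}$, the measure $d\kappa=j_{\fk}(Y)\,dl\,dY$
is right-invariant. For $p\in P$, put
\[
\widetilde q_{\varphi}(p)=\int_{K_{\C}}h_{\varphi}(\kappa p\kappa^{*})
\rho(\kappa^{*}\kappa)\,d\kappa .
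\]
Locally in $p$, this is an integral over a fixed compact set. We have
$\widetilde q_{\varphi}=q_{\varphi}$ on $\exp(\fp)$, and by \eqref{eq:Lh},
$L\widetilde q_{\varphi}=\widetilde q_{L^{\fg}\varphi}$. Moreover,
\begin{equation}\label{eq:equiv}
\widetilde q_{\varphi}(\kappa p\kappa^{*})
=\rho(\kappa^{*})^{-1}\widetilde q_{\varphi}(p)\rho(\kappa)^{-1},
\qquad\kappa\in K_{\C}.
\end{equation}

For $W\in\fk$, let $W_{\ell}$ and $W_{r}$ be the holomorphic vector fields that
generate $g\mapsto e^{tW}g$ and $g\mapsto ge^{tW}$. Differentiating
\eqref{eq:equiv} along $\kappa=e^{tW}$ and along $\kappa=e^{itW}$, we obtain
\[
(W_{\ell}-W_{r})\widetilde q_{\varphi}
=\rho(W)\widetilde q_{\varphi}-\widetilde q_{\varphi}\rho(W),\qquad
(W_{\ell}+W_{r})\widetilde q_{\varphi}
=-\rho(W)\widetilde q_{\varphi}-\widetilde q_{\varphi}\rho(W).
\]
Hence $W_{r}\widetilde q_{\varphi}=-\rho(W)\widetilde q_{\varphi}$. By
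\eqref{eq:q}, $q_{\varphi}$ satisfies the same equations on $G$. Now if
$v_{0}\in\fp$, then $(v,W)\in\fp_{\C}\times\fk_{\C}\mapsto e^{v}e^{W}$ is a
holomorphic chart near $(v_{0},0)$, and a formal solution of these equations is
determined by its restriction to $W=0$. So $q_{\varphi}$ and
$\widetilde q_{\varphi}$ have the same formal holomorphic series at
$e^{v_{0}}$. It follows that on $\exp(\fp)$,
\[
Lq_{\varphi}=L\widetilde q_{\varphi}=\widetilde q_{L^{\fg}\varphi}
=q_{L^{\fg}\varphi}.
\]
By right $K$-equivariance, \eqref{eq:inter} holds on $G$.
\end{proof}

\begin{theorem}\label{thm:ker}
The kernel of $L\mu(\sqrt{C^{\fg,X}+A})$ is $q_{\varphi_{L,\mu}}$.
\end{theorem}

\begin{proof}
Assume first that $\widehat{\mu}$ has compact support. Let
$s\in C_{c}^{\infty}(X,F)$, let $\psi\in C_{c}^{\infty}(\fg_{i})$ be invariant,
and put $\psi_{t}=\cos(t\sqrt{-\Delta^{\fg}+c})\psi$. By Proposition
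\ref{prop:inter} with $L=C^{\fg}$, the section $Q_{\psi_{t}}s$ solves the wave
equation for $C^{\fg,X}+A$ with Cauchy data $(Q_{\psi}s,0)$. By uniqueness and
by \eqref{eq:wave},
\begin{equation}\label{eq:conv}
\mu\left(\sqrt{C^{\fg,X}+A}\right)Q_{\psi}s=Q_{\varphi_{\mu}*\psi}\,s .
\end{equation}

Take $\psi$ with integral $1$, and replace it by
$\psi^{\lambda}(\xi)=\lambda^{-\dim\fg}\psi(\xi/\lambda)$, $\lambda>0$. If
$j_{X}$ is the Jacobian of the exponential map of $X$, then with
$\Xi=\Xi(v,Y)$,
\[
Q_{\psi^{\lambda}}s(g)=\int_{\fp\oplus i\fk}\psi^{\lambda}(\Xi)\,j^{-1/2}(\Xi)\,
\rho(e^{Y})s(ge^{-v})\,j_{X}(v)j_{\fk}(Y)\,dv\,dY .
\]
Rescale $(v,Y)$ by $\lambda$. By \eqref{eq:ineq}, the new variables stay in a
fixed ball, on which $\Xi(\lambda v,\lambda Y)/\lambda\to v+Y$ as
$\lambda\to0$. Hence $Q_{\psi^{\lambda}}s\to s$ uniformly, with supports in a
fixed compact set. Likewise $\varphi_{\mu}*\psi^{\lambda}\to\varphi_{\mu}$. So
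\eqref{eq:conv} gives $\mu(\sqrt{C^{\fg,X}+A})=Q_{\varphi_{\mu}}$, and
Proposition \ref{prop:inter} gives the result for any $L$.

For general $\mu$, we apply this to $\mu_{n}$. By \eqref{eq:wave},
$\mu_{n}(\sqrt{C^{\fg,X}+A})s$ converges to $\mu(\sqrt{C^{\fg,X}+A})s$ in
$L^{2}$, so their images by $L$ converge as distributions. By Proposition
\ref{prop:approx} and \eqref{eq:qbound}, $Q_{\varphi_{L,\mu_{n}}}s$ converges
uniformly to $Q_{\varphi_{L,\mu}}s$. The theorem follows.
\end{proof}

\begin{remark}
Since $j=j_{\fp}j_{\fk}$ on $i\fk$, setting $v=0$ and $l=1$ in \eqref{eq:q}
already proves Theorem \ref{thm:main} for $\gamma=1$.
\end{remark}

\section{The elliptic orbital integrals}\label{sec:ell}

The goal of this section is to show that
$\Tr^{[\gamma]}[Q_{\varphi}]=I_{\gamma}(\varphi)$ when $\gamma=k^{-1}\in K$. In
Subsection \ref{subsec:two}, we write both sides as integrals over a vector
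space $V$. In Subsection \ref{subsec:iV}, we prove that the corresponding
integrals over $iV$ are equal. In Subsection \ref{subsec:cont}, we go back from
$iV$ to $V$.

\subsection{Two integrals over the same vector space}\label{subsec:two}
Put
\[
V=\fp^{\perp}(\gamma)\oplus i\fk=i\fk(\gamma)\oplus\fz_{i}^{\perp}(\gamma).
\]
For $(f,Y)\in\fp^{\perp}(\gamma)\oplus i\fk$, define $v_{f}\in\fp$, $k_{f}\in K$,
and $\xi(f,Y)\in\fg_{i}$ by
\begin{equation}\label{eq:polar}
e^{-f}\gamma^{-1}e^{f}=e^{v_{f}}k_{f}^{-1},\qquad \xi(f,Y)=\Xi(v_{f},Y).
\end{equation}
These are real analytic functions, with $v_{0}=0$ and $k_{0}=\gamma$. By
\eqref{eq:orb}, \eqref{eq:q}, and \eqref{eq:I},
\begin{align}
\Tr^{[\gamma]}[Q_{\varphi}]&=\int_{\fp^{\perp}(\gamma)\oplus i\fk}
(j^{-1/2}\varphi)(\xi(f,Y))\,\chi(k_{f}e^{Y})\,j_{\fk}(Y)\,r(f)\,df\,dY,
\label{eq:one}\\
I_{\gamma}(\varphi)&=\int_{i\fk(\gamma)\oplus\fz_{i}^{\perp}(\gamma)}
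\varphi(Y+\eta)\,\cJ_{\gamma}(-Y)\,\chi(\gamma e^{Y})\,dY\,d\eta .
\label{eq:two}
\end{align}

\begin{proposition}\label{prop:S}
The function $S(f,Y)=B(\xi(f,Y),\xi(f,Y))$ on $V$ vanishes at $0$, is bounded
below by a positive definite quadratic form, and has no critical point other
than $0$.
\end{proposition}

\begin{proof}
Put $f'=\Ad(\gamma^{-1})f$. Then
$|v_{f}|=d(e^{f}x_{0},e^{f'}x_{0})\ge|f-f'|$. By \eqref{eq:ineq},
\[
S(f,Y)\ge S(f,0)+|Y|^{2},\qquad S(f,0)=|v_{f}|^{2}\ge|f-f'|^{2}.
\]
As $1-\Ad(\gamma^{-1})$ is invertible on $\fp^{\perp}(\gamma)$, we get the lower
bound. If $Y\neq0$, the function
$t\mapsto S(f,tY)=d_{P}^{2}(e^{-tY},e^{v_{f}})$ is convex, and larger at $1$
than at $0$. So its derivative at $1$ is positive. If $Y=0$ and $f\neq0$, the
same applies to $t\mapsto S(tf,0)=d^{2}(e^{tf}x_{0},e^{tf'}x_{0})$.
\end{proof}

\subsection{The corresponding integrals in the compact form}\label{subsec:iV}
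Apart from $\varphi$, the functions in \eqref{eq:one} and \eqref{eq:two} extend
holomorphically near $0\in V_{\C}$. We restrict them to a small ball $\Omega$
centered at $0$ in
\[
iV=i\fp^{\perp}(\gamma)\oplus\fk=\fk(\gamma)\oplus\fu^{\perp}(\gamma).
\]
If we write $k_{f}=\gamma e^{W_{f}}$, the first equation in \eqref{eq:polar}
becomes $e^{-f}e^{\Ad(\gamma^{-1})f}=e^{v_{f}}e^{-W_{f}}$. In the holomorphic
chart $(v,W)\mapsto e^{v}e^{-W}$ of $G_{\C}$ at $1$, the group $U$ corresponds
to $i\fp\times\fk$. Hence on $\Omega$,
\begin{equation}\label{eq:real}
v_{f}\in i\fp,\qquad k_{f}\in K,\qquad \xi(f,Y)\in\fu,\qquad
S(f,Y)=-|\xi(f,Y)|^{2}.
\end{equation}

\begin{proposition}\label{prop:iV}
Let $\varphi$ be a continuous invariant function on $\fu$, supported in a small
enough ball centered at $0$. Then the integrands in \eqref{eq:one} and
\eqref{eq:two} have the same integral over $\Omega$.
\end{proposition}

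\begin{proof}
In the first integral, put $\kappa=k_{f}e^{Y}\in K$. For fixed $f$,
$j_{\fk}(Y)dY$ is the Riemannian volume $d\kappa$ of $K$. Also $e^{\xi(f,Y)}$ is
conjugate in $U$ to $e^{v_{f}}e^{Y}=e^{-f}\gamma^{-1}e^{f}\kappa$. So the first
integral is
\begin{equation}\label{eq:step1}
\int h_{\varphi}\left(e^{-f}\gamma^{-1}e^{f}\kappa\right)\chi(\kappa)\,
r(f)\,df\,d\kappa ,
\end{equation}
taken over a neighborhood of $(f,\kappa)=(0,\gamma)$. The Hessian of $S$ at $0$
is definite, so the support of the integrand shrinks to this point when the
support of $\varphi$ shrinks to $0$.

Near $\gamma$, write $\kappa=e^{w}\gamma e^{Y}e^{-w}$, where now
$Y\in\fk(\gamma)$ and $w\in\fk^{\perp}(\gamma)$. Put $\omega=(de^{w})e^{-w}$, and
split it as $\omega^{0}+\omega^{\perp}$ along
$\fk(\gamma)\oplus\fk^{\perp}(\gamma)$. In the chart $w\mapsto e^{w}$, the
volume of $(K\cap Z(\gamma))\backslash K$ is $\sigma(w)dw$, where $\sigma(w)$ is
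the determinant of
\[
dw\mapsto\omega^{\perp}=\left(\frac{e^{\ad w}-1}{\ad w}\,dw\right)^{\perp}.
\]
By transposition, $\sigma(-w)=\sigma(w)$. The computation \eqref{eq:nu}, made in
$K$, now gives
\begin{equation}\label{eq:nuK}
d\kappa=\nu_{K}^{2}(Y)\,\sigma(w)\,dY\,dw,\qquad
\nu_{K}^{2}(Y)=j_{\fk(\gamma)}(Y)
\det\left(1-\Ad(\gamma e^{Y})\right)|_{\fk^{\perp}(\gamma)}.
\end{equation}

On the other hand, $(f,w)\mapsto g=e^{f}e^{w}$ is a chart of
$U_{\gamma}\backslash U$. Modulo $\fu(\gamma)$,
\[
dg\,g^{-1}\equiv\frac{e^{\ad f}-1}{\ad f}\left(df+[f,\omega^{0}]\right)
+e^{\ad f}\omega^{\perp},
\]
and $[f,\omega^{0}]$ takes values in $i\fp^{\perp}(\gamma)$. By \eqref{eq:r}, the
volume in this chart is $d\dot g=r(f)\sigma(w)\,df\,dw$. Since
$e^{-f}\gamma^{-1}e^{f}\kappa$ is conjugate to
$g^{-1}\gamma^{-1}g\,\gamma e^{Y}$, the integral \eqref{eq:step1} equals
\begin{equation}\label{eq:step2}
\int\left[\int h_{\varphi}\left(g^{-1}\gamma^{-1}g\,\gamma e^{Y}\right)
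d\dot g\right]\chi(\gamma e^{Y})\,\nu_{K}^{2}(Y)\,dY .
\end{equation}
Here $g$ runs over a fixed chart, and $Y$ over a ball of $\fk(\gamma)$ which can
be taken as small as we like. As $U_{\gamma}\backslash U$ embeds in $U$ as the
class of $\gamma$, the inner integrand vanishes outside the chart when this
ball and the support of $\varphi$ are small. So the inner integral may be taken
over $U_{\gamma}\backslash U$, and by Theorem \ref{thm:class},
\eqref{eq:step2} is
\[
\int_{\fk(\gamma)\oplus\fu^{\perp}(\gamma)}\varphi(Y+\eta)\,
\frac{\nu_{K}^{2}(Y)}{\nu(0)\nu(Y)}\,\chi(\gamma e^{Y})\,dY\,d\eta .
\]
It remains to note that for small $Y\in\fk(\gamma)$,
\begin{equation}\label{eq:Jnu}
\frac{\nu_{K}^{2}(Y)}{\nu(0)\nu(Y)}=\cJ_{\gamma}(-Y).
\end{equation}
Indeed, both determinants in $\nu^{2}(Y)$ factor into a $\fp$ part and a $\fk$
part. By \eqref{eq:J} with $a=0$, the two sides of \eqref{eq:Jnu} have the same
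square, and both are positive at $0$.
\end{proof}

\subsection{Analytic continuation in the radius}\label{subsec:cont}

\begin{proposition}\label{prop:cont}
Let $V$ be a Euclidean space of dimension $n\ge1$, and let $S:V\to\R$ and
$b:V\to\C$ be real analytic. Assume that $S$ has the three properties in
Proposition \ref{prop:S}, and that its holomorphic extension is real on a small
ball $\Omega\subset iV$ centered at $0$. Then
\[
H(t)=\int_{\{S\le t^{2}\}}b(x)\,dx
\]
is real analytic for $t>0$, and extends holomorphically near $t=0$. For small
$t>0$, with the Lebesgue measure of $iV$,
\begin{equation}\label{eq:it}
H(it)=i^{n}\int_{\Omega\cap\{-S\le t^{2}\}}b(x)\,dx .
\end{equation}
\end{proposition}

\begin{proof}
The flow of the analytic vector field $\nabla S/|\nabla S|^{2}$ identifies
$V\setminus\{0\}$ with $\{S=1\}\times(0,\infty)$, in such a way that $S$ is the
second coordinate. Since $\{S=1\}$ is compact, $H'(t)$ is analytic for $t>0$.

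For $e$ in the unit sphere of $V$, write
$S(\lambda e)=\lambda^{2}S_{1}(\lambda,e)$, so that $S_{1}(0,e)>0$. The equation
$\lambda\sqrt{S_{1}(\lambda,e)}=t$ has a unique small solution
$\lambda=\tau(t,e)$. It is holomorphic in $t$ on a disk independent of $e$. For
small $t>0$, in polar coordinates,
\[
H(t)=\int_{|e|=1}\left[\int_{0}^{\tau(t,e)}b(\lambda e)\lambda^{n-1}d\lambda\right]de .
\]
This formula is holomorphic near $t=0$. For small real $\lambda$,
$S_{1}(i\lambda,e)$ is real and positive. So for small $t>0$, we have
$\tau(it,e)=i\tau'$, where $\tau'>0$ solves $-S(i\tau'e)=t^{2}$. Replacing
$\lambda$ by $i\lambda$ in the inner integral gives \eqref{eq:it}.
\end{proof}

\begin{theorem}\label{thm:ell}
Let $\gamma=e^{a}k^{-1}$ be as in \eqref{eq:gamma}, with $a$ in the center of
$\fg$. For every continuous invariant function $\varphi$ on $\fg_{i}$ with
compact support,
\begin{equation}\label{eq:ell}
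\Tr^{[\gamma]}[Q_{\varphi}]=I_{\gamma}(\varphi).
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $a=0$. If $V=0$, both sides are $\varphi(0)\chi(\gamma)$, so
we assume that $V\neq0$. Let $R$ be an invariant polynomial on $\fg_{\C}$. Let
$H_{1}(t)$ and $H_{2}(t)$ be the integrals in \eqref{eq:one} and \eqref{eq:two},
with $\varphi$ replaced by $R\,1_{|\xi|\le t}$. Proposition \ref{prop:cont}
applies to $H_{1}$, by Proposition \ref{prop:S} and \eqref{eq:real}. It also
applies to $H_{2}$, with $S(x)=B(x,x)$.

By \eqref{eq:it}, for small $t>0$, $i^{-n}H_{1}(it)$ and $i^{-n}H_{2}(it)$ are
the two integrals of Proposition \ref{prop:iV} for the function
$R\,1_{|\xi|\le t}$ on $\fu$. That proposition extends to this function by
dominated convergence. Hence $H_{1}(it)=H_{2}(it)$ for small $t>0$, and by
analyticity, $H_{1}(t)=H_{2}(t)$ for all $t>0$.

Now choose $t$ so that $\varphi$ is supported in $|\xi|\le t$. On this ball,
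$\varphi$ is a uniform limit of invariant polynomials. Since both integrals are
taken over compact sets, we get \eqref{eq:ell}.

If $a$ is central, then $\Xi(v-a,Y)=\Xi(v,Y)-a$ and $j(\xi-a)=j(\xi)$. So
$q_{\varphi}(e^{-a}g)=q_{\psi}(g)$, where $\psi(\xi)=\varphi(\xi-a)$ is again
invariant. Also $\fz(\gamma)=\fz(k^{-1})$ and $\cJ_{\gamma}=\cJ_{k^{-1}}$.
Therefore
\[
\Tr^{[\gamma]}[Q_{\varphi}]=\Tr^{[k^{-1}]}[Q_{\psi}]=I_{k^{-1}}(\psi)
=I_{\gamma}(\varphi). \qedhere
\]
\end{proof}

\section{The general semisimple orbital integrals}\label{sec:fin}

We return to the assumptions of Theorem \ref{thm:main}. In Subsection
\ref{subsec:para}, we pass from $G$ to $Z(a)$, in which $a$ is central. In
Subsection \ref{subsec:end}, we conclude.

\subsection{Descent to the centralizer of $a$}\label{subsec:para}
Put $M=Z(a)$ and $\fm=\fz(a)$. Let $\fn$ be the sum of the eigenspaces of
$\ad\,a$ for the positive eigenvalues, and put $N=\exp(\fn)$. Then $MN$ is a
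parabolic subgroup, $G=MNK$, and $MN\cap K=M\cap K$. The Haar measure on $N$ can
be normalized so that $dg=dm\,dn\,dl$ for $g=mnl$ \cite[Sections VII.7 and
VIII.4]{Kn02}.

As observed in Subsection \ref{subsec:red}, the preceding sections apply to
$M$, with the representation $\rho|_{M\cap K}$. The objects attached to $M$ will
carry an index $M$. Put $\delta_{\fn}(m)=|\det\Ad(m)|_{\fn}|$. If the kernel $q$
of $Q$ has compact support, let $Q^{N}$ be the operator on $M/(M\cap K)$ with
kernel
\begin{equation}\label{eq:qN}
q^{N}(m)=\delta_{\fn}^{1/2}(m)\int_{N}q(mn)\,dn
=\delta_{\fn}^{-1/2}(m)\int_{N}q(nm)\,dn .
\end{equation}

\begin{proposition}\label{prop:para}
If $q$ is continuous with compact support, then
\begin{equation}\label{eq:para}
\Tr^{[\gamma]}[Q]=\left|\det(1-\Ad(\gamma))|_{\fz^{\perp}(a)}\right|^{-1/2}
\Tr_{M}^{[\gamma]}[Q^{N}].
\end{equation}
\end{proposition}

\begin{proof}
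Since $Z(\gamma)\subset M$, and since $\Tr\,q$ is invariant under conjugation by
$K$,
\[
\Tr^{[\gamma]}[Q]=\int_{Z(\gamma)\backslash M}\int_{N}
\Tr\,q\left(n^{-1}m^{-1}\gamma^{-1}mn\right)dn\,d\dot m .
\]
Put $z=m^{-1}\gamma^{-1}m$. The eigenvalues of $\ad\,a$ define a central
filtration of $N$. On the successive quotients, the map
$n\mapsto z^{-1}n^{-1}zn$ induces $1-\Ad(z^{-1})$. This is invertible, since the
eigenvalues of $\Ad(\gamma)$ on $\fn$ have modulus greater than $1$. So the map
is a diffeomorphism of $N$, with constant Jacobian
$|\det(1-\Ad(\gamma))|_{\fn}|$. The inner integral is therefore
\[
\left|\det(1-\Ad(\gamma))|_{\fn}\right|^{-1}\delta_{\fn}^{1/2}(\gamma)\,
\Tr\,q^{N}(z).
\]
Finally, $\fz^{\perp}(a)=\fn\oplus\theta\fn$, and $B$ identifies $\theta\fn$ with
$\fn^{*}$. Thus
\[
\left|\det(1-\Ad(\gamma))|_{\fz^{\perp}(a)}\right|
=\delta_{\fn}^{-1}(\gamma)\left|\det(1-\Ad(\gamma))|_{\fn}\right|^{2},
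\]
and \eqref{eq:para} follows.
\end{proof}

\begin{proposition}\label{prop:const}
If $\widehat{\mu}$ has compact support and $\varphi=\varphi_{L,\mu}$, then
\begin{equation}\label{eq:const}
(Q_{\varphi})^{N}=Q_{M,\varphi^{\fm}} .
\end{equation}
\end{proposition}

\begin{proof}
Let $L_{M}\in Z(\fm_{\C})$ be the image of $L^{\fm}$ by the Duflo map of $\fm$.
To a section $s$ on $M/(M\cap K)$, associate the section $\iota s$ on $X$ given
by $\iota s(nml)=\delta_{\fn}^{1/2}(m)\rho(l)^{-1}s(m)$. We claim that
\begin{equation}\label{eq:iota}
Q\iota=\iota Q^{N},\qquad L\iota=\iota L_{M}.
\end{equation}
All the sections involved are left $N$-invariant, so it is enough to check
these identities on $M$. The first one follows from \eqref{eq:qN} and from
\[
Q\iota s(m)=\int_{M}\int_{N}q(n^{-1}m^{\prime-1}m)\,\delta_{\fn}^{1/2}(m')s(m')
\,dn\,dm' .
\]

For the second one, note that $L$ commutes with $a$. By the
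Poincar\'e--Birkhoff--Witt theorem, there is a unique $L'\in U(\fm_{\C})$ with
$L-L'\in\fn U(\fg_{\C})$, and by uniqueness, $L'$ is central. An element of
$\fn U(\fg_{\C})$ sends a left $N$-invariant function to a function that
vanishes on $M$. Hence $L\iota s=L'(\delta_{\fn}^{1/2}s)$ on $M$. Choose a Cartan
subalgebra $\fh\subset\fm$, and a positive root system containing the roots of
$\fn$. One obtains $\HC L$ by reducing $L$ modulo the right ideal generated by
the positive root vectors, and then replacing $h\in\fh$ by $h+\rho^{\fg}(h)$.
The reduction factors through $L'$, and $\rho^{\fg}-\rho^{\fm}$ is the
differential of $\delta_{\fn}^{1/2}$. So the element
$\delta_{\fn}^{-1/2}L'\delta_{\fn}^{1/2}$ of $Z(\fm_{\C})$ has Harish-Chandra
image $\HC L$. By \eqref{eq:DHC} for $\fg$ and for $\fm$, it is $L_{M}$. This
proves \eqref{eq:iota}.

The element $(C^{\fg})_{M}$ is the Casimir of $\fm$ plus a real constant. By
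\eqref{eq:iota}, $\iota$ takes solutions of the wave equation for
$(C^{\fg})_{M}+A$ to solutions of the wave equation for $C^{\fg,X}+A$. By
uniqueness, \eqref{eq:wave}, and Theorem \ref{thm:ker},
\[
\iota\,(Q_{\varphi})^{N}=L\mu\left(\sqrt{C^{\fg,X}+A}\right)\iota
=\iota\,L_{M}\,\mu\left(\sqrt{(C^{\fg})_{M}+A}\right).
\]
The Euclidean kernel on $\fm_{i}$ associated with the last operator is that of
$L^{\fm}\mu(\sqrt{(C^{\fg})^{\fm}+A})$, namely $\varphi^{\fm}$. Since $\iota$ is
injective, Theorem \ref{thm:ker} for $M$ gives \eqref{eq:const}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:end}
Put $\varphi=\varphi_{L,\mu}$. By Theorem \ref{thm:ker} and \eqref{eq:I},
equation \eqref{eq:main} says that
$\Tr^{[\gamma]}[Q_{\varphi}]=I_{\gamma}(\varphi)$. Both sides are continuous for
$\|\cdot\|_{\epsilon}$, the left-hand side because of \eqref{eq:orbbound} and
\eqref{eq:qbound}. By Proposition \ref{prop:approx}, we may then assume that
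$\widehat{\mu}$ has compact support.

Put $D_{a}=|\det(1-\Ad(\gamma))|_{\fz^{\perp}(a)}|^{1/2}$. Since $a$ is central
in $\fm$, Propositions \ref{prop:para} and \ref{prop:const}, together with
Theorem \ref{thm:ell} for $M$, give
\[
\Tr^{[\gamma]}[Q_{\varphi}]
=D_{a}^{-1}\,\Tr_{M}^{[\gamma]}\left[Q_{M,\varphi^{\fm}}\right]
=D_{a}^{-1}\,I_{M,\gamma}(\varphi^{\fm}).
\]
By \eqref{eq:J}, $\cJ_{\gamma}=D_{a}^{-1}\cJ_{M,\gamma}$, and by Fubini's theorem,
$(\varphi^{\fm})^{\fz(\gamma)}=\varphi^{\fz(\gamma)}$. So the last expression is
$I_{\gamma}(\varphi)$, and Theorem \ref{thm:main} is proved. \qed

\begin{thebibliography}{BGS85}

\bibitem[A09]{A09}
I.~G. Avramidi.
\newblock Heat kernel on homogeneous bundles over symmetric spaces.
\newblock {\em Comm. Math. Phys.}, 288:963--1006, 2009. arXiv:math/0701489.

\bibitem[BGS85]{BGS85}
W.~Ballmann, M.~Gromov, and V.~Schroeder.
\newblock {\em Manifolds of nonpositive curvature}.
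\newblock Progress in Mathematics 61. Birkh\"auser, Boston, 1985.

\bibitem[B11]{B11}
J.-M. Bismut.
\newblock {\em Hypoelliptic Laplacian and orbital integrals}.
\newblock Annals of Mathematics Studies 177. Princeton University Press, 2011.

\bibitem[BS22]{BS22}
J.-M. Bismut and S.~Shen.
\newblock Geometric orbital integrals and the center of the enveloping algebra.
\newblock {\em Compos. Math.}, 158:1189--1253, 2022. arXiv:1910.11731.

\bibitem[Ch73]{Ch73}
P.~R. Chernoff.
\newblock Essential self-adjointness of powers of generators of hyperbolic
equations.
\newblock {\em J. Functional Analysis}, 12:401--414, 1973.

\bibitem[DW93]{DW93}
A.~H. Dooley and N.~J. Wildberger.
\newblock Harmonic analysis and the global exponential map for compact Lie
groups.
\newblock {\em Funct. Anal. Appl.}, 27(1):21--27, 1993.

\bibitem[Du70]{Du70}
M.~Duflo.
\newblock Caract\`eres des groupes et des alg\`ebres de Lie r\'esolubles.
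\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 3:23--74, 1970.

\bibitem[FJ78]{FJ78}
M.~Flensted-Jensen.
\newblock Spherical functions on a real semisimple Lie group. A method of
reduction to the complex case.
\newblock {\em J. Functional Analysis}, 30:106--146, 1978.

\bibitem[FJ80]{FJ80}
M.~Flensted-Jensen.
\newblock Discrete series for semisimple symmetric spaces.
\newblock {\em Ann. of Math. (2)}, 111:253--311, 1980.

\bibitem[HC57]{HC57}
Harish-Chandra.
\newblock Differential operators on a semisimple Lie algebra.
\newblock {\em Amer. J. Math.}, 79:87--120, 1957.

\bibitem[HC65]{HC65}
Harish-Chandra.
\newblock Invariant eigendistributions on a semisimple Lie group.
\newblock {\em Trans. Amer. Math. Soc.}, 119:457--508, 1965.

\bibitem[HC66]{HC66}
Harish-Chandra.
\newblock Discrete series for semisimple Lie groups. II.
\newblock {\em Acta Math.}, 116:1--111, 1966.

\bibitem[Hi58]{Hi58}
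F.~Hirzebruch.
\newblock Automorphe Formen und der Satz von Riemann-Roch.
\newblock In {\em Symposium internacional de topolog\'{\i}a algebraica}, pages
129--144. UNAM and UNESCO, Mexico City, 1958.

\bibitem[Kn86]{Kn86}
A.~W. Knapp.
\newblock {\em Representation theory of semisimple groups}.
\newblock Princeton Mathematical Series 36. Princeton University Press, 1986.

\bibitem[Kn02]{Kn02}
A.~W. Knapp.
\newblock {\em Lie groups beyond an introduction}, second edition.
\newblock Progress in Mathematics 140. Birkh\"auser, Boston, 2002.

\bibitem[T81]{T81}
M.~E. Taylor.
\newblock {\em Pseudodifferential operators}.
\newblock Princeton Mathematical Series 34. Princeton University Press, 1981.

\end{thebibliography}
\end{document}
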